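\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\renewcommand{\S}{\mathcal{S}}
\newcommand{\Lop}{\mathcal{L}}
\newcommand{\Ro}{\mathscr{R}_0}
\newcommand{\md}{\mathrm{d}}
\newcommand{\be}{\mathbf{e}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newenvironment{Hypothesis}[1]{\begin{trivlist}\item[]{\bf Hypothesis #1 }\em}{\end{trivlist}}
\numberwithin{equation}{section}

\title{Spreading in nonlocal Kermack--McKendrick models\\ -- A short proof --}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the spreading theorem of Faye, Roquejoffre and Zhang for the Kermack--McKendrick model with age of infection and nonlocal contacts. The difficult half, the lower bound on the speed, follows from one observation: the positive part of a Gaussian minus a constant is a subsolution when it travels at a subcritical velocity, in any direction and any dimension. A single application of Fatou's lemma then identifies the limit and gives uniqueness of the stationary state. The proof needs no root or minimizer of the dispersion relation, and no earlier result on propagation. A last section treats traveling fronts.
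\end{abstract}

\section{Introduction}

The subject of this paper is the Kermack--McKendrick system \cite{KM,D78}
\[
\left\{
\begin{aligned}
\partial_t\S(t,x)&=-I(t,0,x),\\
\partial_tI(t,i,x)+\partial_iI(t,i,x)&=-\gamma(i)I(t,i,x),\\
I(t,0,x)&=\S(t,x)\int_0^\infty\tau(i)\,\K*I(t,i,x)\,\md i ,
\end{aligned}\right.
\]
for $t>0$ and $x\in\R^d$, $d\ge1$. The unknowns are the density $\S$ of susceptibles and the density $I$ of individuals infected $i$ units of time ago, where $0\le i<i_\dagger\le+\infty$. The latter recover at rate $\gamma(i)$ and transmit the disease at rate $\tau(i)$. The convolution with $\K$ acts on $x$ and describes contacts at a distance.

Start from a constant $\S=\S_0>0$ and from $I=I_0$, and write
\[
g(s):=1-e^{-s}.
\]
Integration in time eliminates $\S$. The cumulative density $\rho=\int_0^tI\,\md s$ solves
\begin{equation}\label{edp}
\left\{
\begin{aligned}
\partial_t\rho+\partial_i\rho&=I_0(i,x)-\gamma(i)\rho,\\
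\rho(t,0,x)&=\S_0\,g\Big(\int_0^\infty\tau(i)\,\K*\rho(t,i,x)\,\md i\Big),\\
\rho(0,i,x)&=\rho_0(i,x),
\end{aligned}\right.
\end{equation}
with $\rho_0=0$. Faye, Roquejoffre and Zhang \cite{FRZ} showed that, for compactly supported data and above the epidemic threshold, the stationary state of \eqref{edp} invades space at a definite speed. Our purpose is to prove this as simply as possible.

\subsection{Assumptions and main results}

\begin{Hypothesis}{(H1) - Rates.}
The function $\gamma\ge0$ belongs to $L^1_{loc}([0,i_\dagger))$, and $\tau\ge0$ is bounded and continuous on $[0,i_\dagger)$. With $\pi(i):=\exp(-\int_0^i\gamma)$, the product $\omega:=\tau\pi$ is integrable. We set $\tau=\omega=0$ for $i\ge i_\dagger$.
\end{Hypothesis}

\begin{Hypothesis}{(H2) - Kernel.}
The kernel $\K\in W^{1,1}(\R^d)$ is a positive radial probability density. We say that {\bf(H2$\mu$)} holds if, in addition, $\widetilde\K(\alpha):=\int\K(y)e^{\alpha y_1}\md y$ is finite for some $\alpha>0$.
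\end{Hypothesis}

\begin{Hypothesis}{(H3) - Source.}
The function $I_0\ge0$ is continuous with compact support in $[0,i_\dagger)\times\R^d$. The support of $\tau$ and the closure of $\{i\,|\,I_0(i,\cdot)\not\equiv0\}$ contain a common nonempty open interval.
\end{Hypothesis}

\begin{Hypothesis}{(H4) - Initial datum.}
The function $\rho_0\ge0$, possibly zero, is continuous with compact support in $[0,i_\dagger)\times\R^d$.
\end{Hypothesis}

These are the hypotheses of \cite{FRZ}, less a few conditions that we do not need. All functions are Borel measurable and all solutions are nonnegative. Transport equations are understood in integrated form along characteristics, which is how the solution is constructed in \cite{FRZ}.

Let $\Ro:=\S_0\int_0^\infty\omega$ be the basic reproduction number, and let $\rho^*\in[0,1)$ be the largest root of $s=g(\Ro s)$. By strict concavity, $\rho^*>0$ exactly when $\Ro>1$, and
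\begin{equation}\label{sign}
g(\Ro s)>s\ \text{ for }0<s<\rho^*,\qquad g(\Ro s)<s\ \text{ for }s>\rho^*.
\end{equation}
We put $\rho^s(i):=\S_0\rho^*\pi(i)$. The theorems below are numbered as in the arXiv version of \cite{FRZ}. The first two describe the state left behind by the epidemic.

\begin{thm}\label{thm1}
Under {\bf(H1)--(H3)}, problem \eqref{edp} has exactly one stationary solution $U$. It is positive and bounded, and $U(i,x)\to\rho^s(i)$ as $\|x\|\to\infty$, uniformly in $i$.
\end{thm}

\begin{thm}\label{thm2}
Under {\bf(H1)--(H4)}, the solution $\rho$ of \eqref{edp} tends to $U$ as $t\to\infty$, locally uniformly on $[0,i_\dagger)\times\R^d$.
\end{thm}

When $\Ro>1$, define
\begin{equation}\label{speed}
\begin{aligned}
\varphi_c(\alpha)&:=\S_0\,\widetilde\K(\alpha)\int_0^\infty\omega(i)e^{-\alpha ci}\,\md i\in(0,+\infty],\\
c_*&:=\inf\{c\ge0\,|\,\varphi_c(\alpha)\le1\text{ for some }\alpha\ge0\},
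\end{aligned}
\end{equation}
with $\inf\emptyset=+\infty$. Since $\K$ is even, $\widetilde\K\ge1$, and so $\varphi_0\ge\Ro>1$. If $\alpha>0$ and $\widetilde\K(\alpha)<\infty$, then $\varphi_c(\alpha)$ decreases strictly and continuously to $0$ as $c$ grows, and equals $1$ at a single speed $c(\alpha)$. Thus $c_*=\inf_\alpha c(\alpha)$ is the speed of \cite{FRZ}, and it is finite under {\bf(H2$\mu$)}. Here is the main theorem.

\begin{thm}[Spreading]\label{thm3}
Suppose that {\bf(H1)--(H4)} and {\bf(H2$\mu$)} hold and that $\Ro>1$. Then $0<c_*<\infty$ and, for every $j\in(0,i_\dagger)$,
\begin{align*}
\text{(i)}\quad&\lim_{t\to\infty}\ \sup_{\|x\|\le ct,\ 0\le i\le j}|\rho(t,i,x)-U(i,x)|=0&&\text{if }0<c<c_*,\\
\text{(ii)}\quad&\lim_{t\to\infty}\ \sup_{\|x\|\ge ct,\ 0\le i\le j}\rho(t,i,x)=0&&\text{if }c>c_*.
\end{align*}
\end{thm}

The last result is a complement and plays no part in the proof of Theorem~\ref{thm3}. A \emph{front} with speed $c\in\R$ in the direction $\be\in\mathbb S^{d-1}$ is a solution $w(i,x\cdot\be-ct)$ of the first two equations of \eqref{edp} with $I_0=0$, such that $0<w<\rho^s$, $w(i,-\infty)=\rho^s(i)$ and $w(i,+\infty)=0$.

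\begin{thm}\label{thm4}
Suppose that {\bf(H1)} and {\bf(H2$\mu$)} hold and that $\Ro>1$. There is no front with speed $c<c_*$. For each $c\ge c_*$ there is a front $w(i,z)=\S_0\chi_c(z+ci)\pi(i)$ with $\chi_c'<0$, and the equation $\varphi_c=1$ has a smallest positive root $\alpha_c$. Write $\alpha_*:=\alpha_{c_*}$.
\begin{itemize}
\item[(i)] If $c>c_*$, then $\alpha_c<\alpha_*$. Up to translation, the front is unique and $\chi_c(z)\sim e^{-\alpha_cz}$ at $+\infty$.
\item[(ii)] If $c=c_*$ and $\widetilde\K$ is finite near $\alpha_*$, then, up to translation, the front is unique and $\chi_{c_*}(z)\sim ze^{-\alpha_*z}$ at $+\infty$.
\end{itemize}
\end{thm}

The condition on $\widetilde\K$ in (ii) is implicit in \cite{FRZ}, where the set $\{\widetilde\K<\infty\}$ is taken to be open. It does not follow from {\bf(H2$\mu$)}, and the asymptotic formula can fail without it (Remark~\ref{endpoint}). Our proof of Theorem~\ref{thm3} needs no such condition.

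\subsection{What is simpler, and what is borrowed?}

Spreading speeds for epidemic models go back to Aronson \cite{Ar}, Diekmann \cite{D79} and Thieme \cite{Th}; see also Thieme and Zhao \cite{TZ}. The upper bound is a comparison with an exponential, and the work lies in the lower bound. The classical route, taken in \cite{D79} after Aronson and Weinberger \cite{AW}, cuts one arch out of $e^{-\alpha z}\cos(\beta z)$. The parameters must be tuned to a complex dispersion relation. The arch is then extended by a plateau and bent into a radial function, with a curvature error to absorb. In \cite{FRZ} the tuning uses Rouch\'e's theorem near a double root of a truncated problem, and the proof also calls for a second, stationary subsolution and an interpolation between speeds. Such arches remain the tool in the recent work of Jin and Zhou \cite{JZ}.

The most elementary alternative known to us is due to Xu, Li and Ruan \cite{XLR}, for the nonlocal Fisher--KPP equation on the line. They combine three real exponentials to reach speeds near the extreme ones, and concatenate two subsolutions to reach the others. Further approaches rest on the theory of monotone recursions \cite{W} or on large deviations for branching random walks \cite{Big}.

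We replace these constructions with the identity
\begin{equation}\label{gauss}
G(z-\xi)=G(z)\,e^{2z\cdot\xi/n}\,e^{-\|\xi\|^2/n},\qquad G(z):=e^{-\|z\|^2/n}.
\end{equation}
It says that a wide Gaussian, seen from $z$, is nearly an exponential of rate $2\|z\|/n$. For $c<c_*$, exponentials of \emph{all} rates are strict subsolutions of the linearized problem, so no rate has to be selected. Steep exponentials are subsolutions by a wide margin, which pays for cutting off the tail. The resulting function is already radial and serves all velocities in a ball at once. Hence there is nothing to tune, bend or interpolate. This is Lemma~\ref{lem-sub}, which we have not found in the literature.

The lemma has relatives. A Gaussian minus a constant is Hopf's barrier \cite{Hopf}. Radial subsolutions that ignore the direction of a drift are used for elliptic operators by Berestycki, Hamel and Rossi \cite{BHR}. Untruncated Gaussian subsolutions enter the proof of the nonlocal hair-trigger effect by Finkelshtein and Tkachov \cite{FT}, which also relies on \cite{W}.

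Our other tools are known, and we prove what we use. The reduction to a Volterra equation is that of \cite{D78,FRZ}. Passing to upper and lower limits by Fatou's lemma is in the spirit of \cite{Th,TZ}. For fronts, existence follows \cite{D78,BC}, the Laplace transform method comes from \cite{DK,CC,AGT}, and the final step is Krasnosel'skii's concavity argument \cite{Kr}.

\paragraph{Outline.}
Section~\ref{sec2} contains the reduction and the limit principle, and Section~\ref{sec3} the lower bound. Theorems~\ref{thm1}--\ref{thm3} are deduced in Section~\ref{sec4}. Fronts are treated in Section~\ref{sec5}.

\section{Preliminary results: the Volterra equation and a limit principle}\label{sec2}

Hypotheses {\bf(H1)--(H2)} are in force from now on. The measure $\md\nu(i,y):=\S_0\,\omega(i)\K(y)\,\md i\,\md y$ on $(0,\infty)\times\R^d$ has mass $\Ro$, and $\varphi_c(\alpha)=\int e^{\alpha(y_1-ci)}\md\nu$. For a function $u$ on $\R\times\R^d$, set
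\[
\Lop u(t,x):=\int u(t-i,x-y)\,\md\nu(i,y).
\]

\subsection{Reduction and well-posedness}

Assume {\bf(H3)--(H4)}. Let $u(t,x):=\rho(t,0,x)/\S_0$ for $t>0$, and $u:=0$ for $t\le0$. Integrating along characteristics gives
\begin{equation}\label{char}
\begin{aligned}
\rho(t,i,x)&=\pi(i)\big(\S_0u(t-i,x)+r(t,i,x)\big),\\
r(t,i,x)&:=\frac{\rho_0(i-t,x)}{\pi(i-t)}\mathbf 1_{i\ge t}+\int_{(i-t)^+}^i\frac{I_0(\xi,x)}{\pi(\xi)}\,\md\xi .
\end{aligned}
\end{equation}
The boundary condition in \eqref{edp} then becomes
\begin{equation}\label{volt}
u=g(\Lop u+f)\quad\text{for }t>0,\qquad f(t,x):=\int_0^\infty\omega(i)\,\K*r(t,i,x)\,\md i .
\end{equation}
Fix $\kappa>0$ with $\int e^{-\kappa i}\md\nu\le1/2$, and let $N(w):=\sup e^{-\kappa t}|w(t,x)|$. For bounded $w$ vanishing when $t\le0$, we have
\begin{equation}\label{contr}
N(\Lop w)\le\tfrac12N(w)<\infty .
\end{equation}
As $g$ is $1$-Lipschitz on $\R_+$, the map $u\mapsto\mathbf 1_{t>0}\,g(\Lop u+f)$ is a contraction for $N$ on the complete space of such functions with values in $[0,1]$. So \eqref{volt}, and with it \eqref{edp}, has a unique solution.

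For $t>i$, the function $r$ equals $r_\infty(i,x):=\int_0^iI_0(\xi,x)\pi(\xi)^{-1}\md\xi$. Put $f_\infty(x):=\int_0^\infty\omega(i)\,\K*r_\infty(i,x)\,\md i$. Since the data have compact support, there is $A>0$ such that
\begin{equation}\label{A}
0\le r,\,r_\infty\le A\,\mathbf 1_{\|x\|\le A}.
\end{equation}

\begin{lem}\label{lem-f}
The function $f_\infty$ is continuous, positive and vanishes at infinity, and $f(t,\cdot)\to f_\infty$ uniformly as $t\to\infty$. If $\alpha>0$ and $\widetilde\K(\alpha)<\infty$, there is $C_\alpha$ such that $f(t,x)\le C_\alpha e^{-\alpha x\cdot\be}$ for all $\be\in\mathbb S^{d-1}$.
\end{lem}

\begin{proof}
The function $f_\infty$ is the convolution of $\K\in L^1$ with a bounded function of compact support, so it is continuous and vanishes at infinity. In the interval given by {\bf(H3)}, choose $i_1$ with $I_0(i_1,\cdot)\not\equiv0$, and then $i_2>i_1$ with $\tau(i_2)>0$. For $i$ near $i_2$ we have $\omega(i)\,\K*r_\infty(i,\cdot)>0$, whence $f_\infty>0$. By \eqref{A}, $|f-f_\infty|\le A\int_t^\infty\omega$. The last claim follows from $r\le Ae^{\alpha(A-x\cdot\be)}$.
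\end{proof}

\subsection{A limit principle}

Let $\Omega$ be a nonempty family of sequences $(t_k,x_k)$ with $t_k\to+\infty$. We call $\Omega$ \emph{invariant} if it is stable under translation by every fixed vector of $\R\times\R^d$. The main example is
\[
\Omega_c:=\big\{(t_k,x_k)_k\ \big|\ t_k\to+\infty,\ \limsup\|x_k\|/t_k\le c\big\},\qquad c\ge0 .
\]
For bounded $w$, let $\limsup_\Omega w$ be the supremum over $\Omega$ of $\limsup_kw(t_k,x_k)$, and let $\liminf_\Omega w:=-\limsup_\Omega(-w)$. If $\Omega$ is invariant, Fatou's lemma gives
\begin{equation}\label{fatou}
\limsup\nolimits_\Omega\Lop w\le\Ro\limsup\nolimits_\Omega w,\qquad
\liminf\nolimits_\Omega\Lop w\ge\Ro\liminf\nolimits_\Omega w .
\end{equation}

\begin{lem}\label{lem-lim}
Let $\Omega$ be invariant. For $p=1,2$, let $u_p:\R\times\R^d\to[0,1]$ satisfy $u_p=g(\Lop u_p+f_p)$ for $t>0$, where $f_p\ge0$. If $\Ro>1$, assume that $\liminf_\Omega u_p>0$. If $f_1-f_2\to0$ along every sequence of $\Omega$, then so does $u_1-u_2$.
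\end{lem}

\begin{proof}
By \eqref{fatou}, $\ell_p:=\liminf_\Omega u_p$ satisfies $\ell_p\ge g(\Ro\ell_p)$, so $\ell_p\ge\rho^*$ by \eqref{sign}. The identity $g(a+b)-g(a)=(1-g(a))g(b)$ yields, for $t>0$,
\[
|u_1-u_2|\le\big(1-\min(u_1,u_2)\big)\,g\big(\Lop|u_1-u_2|+|f_1-f_2|\big).
\]
By \eqref{fatou} and the same identity, $\theta:=\limsup_\Omega|u_1-u_2|$ satisfies
\[
\theta\le(1-\rho^*)\,g(\Ro\theta)=g\big(\Ro(\rho^*+\theta)\big)-\rho^* .
\]
Now \eqref{sign} forces $\theta=0$.
\end{proof}

\section{Analysis of the homogeneous equation}\label{sec3}

In this section $\Ro>1$, and $\nu_n$ denotes the restriction of $\nu$ to $\{1/n\le i\le n\}$.

\subsection{A Gaussian subsolution with compact support}

\begin{lem}\label{lem-sub}
Let $c\ge0$ be such that $\varphi_c>1$ on $\R_+$, and write $c_n:=c+1/n$. There exist $n\ge1$, $q>1$ and $\delta\in(0,1)$ such that $\varphi_{c_n}>1$ on $\R_+$ and the function
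\[
\psi(z):=\big(e^{-\|z\|^2/n}-\delta\big)^+
\]
satisfies
\begin{equation}\label{sub}
\int\psi(z-y+iv)\,\md\nu_n(i,y)\ge q\,\psi(z)\qquad\text{for all }z,v\in\R^d\text{ with }\|v\|\le c_n .
\end{equation}
\end{lem}

\begin{proof}
For $\alpha\ge0$, set
\[
F_n(\alpha):=\int\exp\Big(\alpha(y_1-c_ni)-\frac{(\|y\|+c_ni)^2}{n}\Big)\,\md\nu_n(i,y).
\]
These functions are finite and continuous, and they increase to $\varphi_c$ by monotone convergence. For large $n$, the measure $\nu_n$ charges $\{y_1>c_ni\}$ because $\K>0$, so $F_n(\alpha)\to\infty$ as $\alpha\to\infty$. The sets $\{F_n\le1\}$ are then compact and nested, with empty intersection. Hence one of them is empty. Fix this $n$ and a number $q$ with $1<q<\min F_n$. Note that $\varphi_{c_n}\ge F_n>1$.

Let $\|v\|\le c_n$ and apply \eqref{gauss} with $\xi=y-iv$. Since $z\cdot v\le c_n\|z\|$, $\|\xi\|\le\|y\|+c_ni$ and $\K$ is radial,
\[
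\int G(z-y+iv)\,\md\nu_n\ge F_n\big(2\|z\|/n\big)\,G(z)=:\big(q+E(z)\big)\,G(z).
\]
The function $E$ is continuous, positive and tends to infinity with $\|z\|$. Choose $\delta\in(0,1)$ so that $EG\ge\Ro\delta$ on the compact set $\{E\le\Ro\}$. Then $EG\ge\Ro\delta$ at \emph{every} point where $G>\delta$. At such a point, as $\psi\ge G-\delta$ and $\nu_n$ has mass at most $\Ro$,
\[
\int\psi(z-y+iv)\,\md\nu_n\ge qG(z)+E(z)G(z)-\Ro\delta\ge q\psi(z).
\]
At all other points $\psi(z)=0$, and \eqref{sub} is trivial.
\end{proof}

Since $\varphi_0>1$, the lemma applies to $c=0$ and shows that $c_*>0$.

\subsection{Persistence in a cone}

\begin{prop}\label{prop-cone}
Let $0\le c<c_*$, and let $u:\R\times\R^d\to[0,1]$ satisfy $u\ge g(\Lop u)$ for $t>0$. Assume that
\begin{equation}\label{P}
\text{for every $R>0$ there is $T>0$ with }\inf_{T\le t\le T+R,\ \|x\|\le R}u(t,x)>0 .
\end{equation}
Then, for some $c'>c$ and $T>0$, the function $u$ has a positive lower bound on $\{t>T,\ \|x\|\le c'(t-T)\}$. In particular, $\liminf_{\Omega_c}u>0$.
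\end{prop}

\begin{proof}
By \eqref{speed}, Lemma~\ref{lem-sub} applies. Choose $R\ge n$ so large that $\psi(z)=0$ for $\|z\|\ge R-nc_n$, and take $T$ from \eqref{P}. Let $\eta>0$ be smaller than the infimum in \eqref{P} and such that $g(qs)\ge s$ on $[0,\eta]$. Given $\|v\|\le c_n$, put
\[
\underline u(t,x):=\eta\,\psi\big(x-(t-T)v\big).
\]
Then $u\ge\underline u$ for $T\le t\le T+n$. Suppose that this inequality holds for $T\le t\le t_1$, where $t_1\ge T+n$. If $t_1<t\le t_1+1/n$ and $1/n\le i\le n$, then $t-i\in[T,t_1]$. Therefore, by \eqref{sub},
\[
u(t,x)\ge g\Big(\int\underline u(t-i,x-y)\,\md\nu_n\Big)\ge g\big(q\,\underline u(t,x)\big)\ge\underline u(t,x).
\]
By induction, $u\ge\underline u$ for all $t\ge T$. Finally, if $t>T$ and $\|x\|\le c_n(t-T)$, the choice $v=x/(t-T)$ gives $u(t,x)\ge\eta(1-\delta)$.
\end{proof}

\section{Proofs of the main results}\label{sec4}

The stationary solutions of \eqref{edp} are the functions
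\begin{equation}\label{stat}
U(i,x)=\pi(i)\big(\S_0V(x)+r_\infty(i,x)\big),\qquad\text{where}\quad V=g(\Lop V+f_\infty).
\end{equation}
Here $V:\R^d\to[0,1]$ is regarded as a function of $(t,x)$, so that $\Lop V=\Ro\,\K*V$. The iterates of $V\mapsto g(\Lop V+f_\infty)$, started from the constant $\rho^*$, increase to a solution with $\rho^*<V<1$. From now on $V$ denotes this solution. The corresponding $U$ is positive and bounded.

\begin{prop}\label{prop-conv}
Let $u:\R\times\R^d\to[0,1]$ satisfy $u=g(\Lop u+\tilde f)$ for $t>0$, where $\tilde f\ge0$ and $\tilde f(t,\cdot)\to f_\infty$ uniformly. Let $c\ge0$, with $c<c_*$ if $\Ro>1$. Then $u-V\to0$ along every sequence of $\Omega_c$.
\end{prop}

\begin{proof}
Property \eqref{P} holds because $u\ge g(\tilde f)$ and $f_\infty$ is continuous and positive. If $\Ro>1$, Proposition~\ref{prop-cone} gives $\liminf_{\Omega_c}u>0$, while $V>\rho^*>0$. In all cases, Lemma~\ref{lem-lim} applies to $u$ and $V$.
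\end{proof}

The value $c=0$ is always allowed here, and no exponential moment of $\K$ has been used.

\subsection{The stationary state -- Proof of Theorem~\ref{thm1}}

Let $V_1$ be any solution of the second equation in \eqref{stat}. Proposition~\ref{prop-conv}, applied to $u=V_1$ and the sequence $(k,x)_k\in\Omega_0$, gives $V_1(x)=V(x)$. This proves uniqueness.

Next apply Lemma~\ref{lem-lim} to $(u_1,f_1)=(V,f_\infty)$ and $(u_2,f_2)=(\rho^*,0)$, with the family of all sequences such that $t_k\to\infty$ and $\|x_k\|\to\infty$. It gives $V(x)\to\rho^*$ as $\|x\|\to\infty$. Since $U=\S_0\pi V$ for $\|x\|>A$, the proof is complete.\qed

\subsection{Convergence -- Proof of Theorems~\ref{thm2} and \ref{thm3}(i)}

Let $u$ solve \eqref{volt}. By \eqref{char} and \eqref{stat},
\[
|\rho(t,i,x)-U(i,x)|\le\S_0\,|u(t-i,x)-V(x)|\qquad\text{for }t>i .
\]
Let $t_k\to\infty$ and $0\le i_k\le j<i_\dagger$. The sequence $(t_k-i_k,x_k)$ belongs to $\Omega_0$ if $(x_k)$ is bounded, and to $\Omega_c$ if $\|x_k\|\le ct_k$. Both statements therefore follow from Lemma~\ref{lem-f} and Proposition~\ref{prop-conv}.\qed

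\subsection{The upper bound -- Proof of Theorem~\ref{thm3}(ii)}

We have already seen that $0<c_*<\infty$. Let $c_*<c'<c$. By \eqref{speed} and strict monotonicity in the speed, there is $\alpha>0$ with $\varphi_{c'}(\alpha)<1$. For $\be\in\mathbb S^{d-1}$, set
\[
\overline u(t,x):=Me^{-\alpha(x\cdot\be-c't)},\qquad M:=\frac{C_\alpha}{1-\varphi_{c'}(\alpha)} .
\]
Then $\Lop\overline u=\varphi_{c'}(\alpha)\overline u$, so $\overline u\ge\Lop\overline u+f$ for $t>0$ by Lemma~\ref{lem-f}. On the other hand, $u\le\Lop u+f$ because $g(s)\le s$. Thus $w:=(u-\overline u)^+$ is bounded, vanishes for $t\le0$ and satisfies $w\le\Lop w$. By \eqref{contr}, $w=0$. If $\|x\|\ge ct>A$, we take $\be=x/\|x\|$ and obtain from \eqref{char} and \eqref{A} that, for all $i$,
\[
\rho(t,i,x)\le\S_0\,u(t-i,x)\le\S_0Me^{-\alpha(c-c')t}.
\]
This completes the proof of Theorem~\ref{thm3}.\qed

\begin{rmk}
If $I_0=0$ and $f\not\equiv0$, then Theorems~\ref{thm2} and \ref{thm3} hold with $U=\rho^s$ and $V=\rho^*$. Only \eqref{P} needs another argument. For $t>0$, both $\Lop u$ and $f$ are space-time convolutions of an integrable function with a bounded one, so $u$ is continuous there. Since $\K>0$, each $u(t,\cdot)$ is either zero or everywhere positive. The set $P$ of times of the second kind is thus open and nonempty. If $\omega>0$ on an open interval $J$, then $P+J\subset P$. Hence $P$ contains a half-line, and \eqref{P} follows.
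\end{rmk}

\section{Traveling fronts -- Proof of Theorem~\ref{thm4}}\label{sec5}

Let $\K_0$ be the marginal density of $y_1$ under $\K$. Integration along characteristics shows that the fronts are the functions $w(i,z)=\S_0\chi(z+ci)\pi(i)$ such that
\begin{equation}\label{tw}
\chi=g(m_c*\chi),\qquad m_c(s):=\S_0\int_0^\infty\omega(i)\,\K_0(s+ci)\,\md i,
\end{equation}
with $0<\chi<\rho^*$, $\chi(-\infty)=\rho^*$ and $\chi(+\infty)=0$. The kernel $m_c$ is positive and lies in $W^{1,1}(\R)$, so solutions of \eqref{tw} are $C^1$ with bounded derivative. With the notation $\widehat h(\lambda):=\int e^{\lambda z}h(z)\,\md z$, we have $\widehat m_c=\varphi_c$.

\paragraph{No slow fronts.}
If $\chi$ is a profile with speed $c<c_*$, then $u=\chi(x_1-ct)$ solves $u=g(\Lop u)$ and satisfies \eqref{P}. Proposition~\ref{prop-cone}, used with the speed $\max(c,0)$, bounds $\chi(c'(t-T)-ct)$ away from zero as $t\to\infty$, for some $c'>c$. This contradicts $\chi(+\infty)=0$.

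\paragraph{The exponents.}
By Lemma~\ref{lem-sub}, we cannot have $\varphi_{c_*}>1$ on all of $\R_+$. By continuity in $c$, we do have $\varphi_{c_*}\ge1$ there. So the strictly convex function $\varphi_{c_*}$ attains the minimum value $1$ at a single point $\alpha_*>0$. If $\widetilde\K$ is finite near $\alpha_*$, then $\varphi_{c_*}'(\alpha_*)=0<\varphi_{c_*}''(\alpha_*)$. For $c>c_*$ we have $\varphi_c(\alpha_*)<1<\varphi_c(0)$, so $\alpha_c\in(0,\alpha_*)$ exists and $\varphi_c'(\alpha_c)<0$. Below we write $\alpha=\alpha_c$. Since $\varphi_c\ge\Ro$ on $\R_-$, we have $\varphi_c>1$ on $(-\infty,\alpha)$.

\paragraph{Existence.}
Let $c>c_*$. Choose $\beta\in(\alpha,2\alpha)$ with $\varphi_c(\beta)<1$, and put $M:=1/(1-\varphi_c(\beta))$. The iterates $\chi^{k+1}:=g(m_c*\chi^k)$ of $\chi^0:=e^{-\alpha z}$ are nonincreasing in both $k$ and $z$. Since $g(s)\ge s-s^{\beta/\alpha}$ on $\R_+$, we have $\chi^{k+1}\ge m_c*\chi^k-e^{-\beta z}$. By induction, $\chi^k\ge e^{-\alpha z}-Me^{-\beta z}$. The limit $\chi_c$ is therefore a nonconstant, nonincreasing solution of \eqref{tw}. Its limits at $\mp\infty$ solve $s=g(\Ro s)$, so they are $\rho^*$ and $0$.

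Now translate so that $\chi_c(0)=\rho^*/2$, and let $c\downarrow c_*$. As $m_c\to m_{c_*}$ in $L^1$, Helly's selection theorem yields a nonincreasing solution with speed $c_*$ and value $\rho^*/2$ at $0$. Its limits are again $\rho^*$ and $0$. For every $c\ge c_*$, we have $\chi_c'=(1-\chi_c)\,m_c*\chi_c'<0$.

\paragraph{Decay.}
Let $\chi$ be any profile with speed $c\ge c_*$, and put $\zeta:=m_c*\chi$, so that $\chi=g(\zeta)\sim\zeta$ at $+\infty$. Fix $\beta\in(0,\alpha)$. The continuous functions $H_n(\lambda):=\int e^{\lambda s-s^2/n}m_c(s)\,\md s$ increase to $\varphi_c$ and tend to infinity as $\lambda\to-\infty$. The compactness argument of Lemma~\ref{lem-sub} gives $q>1$ such that $H_n\ge q^2$ on $(-\infty,\beta]$ for all large $n$. Translate so that $q\chi\ge\zeta$ on $\R_+$, and test against the Gaussian $\phi_n(z):=e^{\beta z-z^2/n}$:
\[
\int_\R\phi_n\zeta=\int_\R\phi_n(z)\chi(z)H_n(\beta-2z/n)\,\md z\ge q\int_0^\infty\phi_n\zeta .
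\]
Hence $(q-1)\int_0^\infty\phi_n\zeta\le\int_{-\infty}^0\phi_n\zeta\le\Ro/\beta$. Letting $n\to\infty$, we get $\widehat\chi(\beta)\le\widehat\zeta(\beta)<\infty$. Moreover, for $\sigma>0$,
\begin{equation}\label{mbound}
m_c(s)\le\frac{\S_0\|\omega\|_\infty}{c}\int_s^\infty\K_0\le\frac{\S_0\|\omega\|_\infty}{c}\,\widetilde\K(\sigma)\,e^{-\sigma s}.
\end{equation}
Taking $\sigma=\beta$ shows that $\zeta=m_c*\chi=O(e^{-\beta z})$, for every $\beta\in(0,\alpha)$.

\paragraph{Asymptotics.}
The function $h:=\zeta-\chi$ is bounded and satisfies $0<h\le\zeta^2$. So $e^{\sigma z}h\in L^1\cap L^2$ for $0<\sigma<2\alpha$, and $\widehat h$ is holomorphic for $0<\operatorname{Re}\lambda<2\alpha$. From $\widehat\zeta=\varphi_c\widehat\chi$ we obtain
\begin{equation}\label{lap}
(\varphi_c-1)\,\widehat\zeta=\varphi_c\,\widehat h\qquad\text{for }0<\operatorname{Re}\lambda<\alpha .
\end{equation}
In both cases (i) and (ii), $\varphi_c$ is holomorphic in a vertical strip around $\alpha$. By the Riemann--Lebesgue lemma, it tends to $0$ uniformly in a smaller strip as $|\operatorname{Im}\lambda|\to\infty$. On the line $\operatorname{Re}\lambda=\alpha$ we have $|\varphi_c|<1$ except at $\alpha$, because $m_c>0$. Hence, for small $\varepsilon>0$, the only zero of $\varphi_c-1$ with $|\operatorname{Re}\lambda-\alpha|\le\varepsilon$ is $\alpha$. On the two lines $\operatorname{Re}\lambda=\alpha\pm\varepsilon$, the product $\varphi_c\widehat h$ is integrable, by \eqref{mbound} and Plancherel's theorem. Fourier inversion on the left line and the residue theorem give
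\[
\zeta(z)=-\operatorname*{Res}_{\lambda=\alpha}\frac{e^{-\lambda z}\varphi_c(\lambda)\widehat h(\lambda)}{\varphi_c(\lambda)-1}+O\big(e^{-(\alpha+\varepsilon)z}\big).
\]
As $\widehat h(\alpha)>0$, it follows that, when $z\to+\infty$,
\[
\chi(z)\sim\frac{\widehat h(\alpha)}{|\varphi_c'(\alpha)|}\,e^{-\alpha z}\ \text{ in case (i)},\qquad
\chi(z)\sim\frac{2\widehat h(\alpha)}{\varphi_c''(\alpha)}\,ze^{-\alpha z}\ \text{ in case (ii)}.
\]
A translation makes the constant equal to $1$.

\paragraph{Uniqueness.}
Let $\chi_1,\chi_2$ be two profiles with the same speed, normalized in this way. Their ratio tends to $1$ at $\pm\infty$. If $\theta:=\sup\chi_1/\chi_2$ exceeded $1$, it would be attained at some $z$, and strict concavity would give
\[
\theta\chi_2(z)=\chi_1(z)\le g\big(\theta\,m_c*\chi_2(z)\big)<\theta\chi_2(z),
\]
which is absurd. So $\chi_1\le\chi_2$, and equality follows by symmetry.\qed

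\begin{rmk}\label{endpoint}
The condition in Theorem~\ref{thm4}(ii) cannot simply be dropped. Take $d=1$, $\omega(i)=e^{-i}$ and $\K$ proportional to $e^{-\Lambda|x|}(1+|x|)^{-3}$. Then $\widetilde\K$ is finite exactly on $[-\Lambda,\Lambda]$, and $c(\alpha)=(\Ro\widetilde\K(\alpha)-1)/\alpha$. The derivative $\widetilde\K'$ is bounded on $(0,\Lambda)$ uniformly in $\Lambda\le1$. For small $\Lambda$ it follows that $\alpha_*=\Lambda$ and $\varphi_{c_*}'(\Lambda^-)<0$. Then \eqref{lap} gives $\widehat\zeta(\beta)=O(1/(\alpha_*-\beta))$ as $\beta\uparrow\alpha_*$, which excludes $\chi\sim ze^{-\alpha_*z}$. For nonlocal Fisher--KPP equations, this endpoint case is studied in \cite{FKT}.
\end{rmk}

\section{Perspectives and open questions}

\subsubsection*{Less symmetric media}
In Lemma~\ref{lem-sub}, radial symmetry serves to replace the vector $2z/n$ by its length. We expect that keeping the vector gives the invasion shape for anisotropic kernels in the same way. If $\S_0$ depends on $x$, exponentials no longer solve the linearized equation, and we do not know whether an equally direct subsolution exists.

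\subsubsection*{Critical fronts in the endpoint case}
When $\widetilde\K$ is infinite to the right of $\alpha_*$, we have proved spreading at speed $c_*$ and the existence of a critical front. We have not proved that this front is unique. The concavity argument above would apply to two profiles as soon as their ratio is known to tend to $1$ after a translation.

\end{document}
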